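# First-order crossover to quantum cavitation near the spinodal of liquid helium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within density functional theory, we prove that the crossover from thermal to quantum cavitation near the spinodal is of first order. Tunneling takes over at a temperature $T_c$ strictly above the temperature $T^*$ obtained from small oscillations of the critical bubble. In the spinodal limit the ratio is universal, with $1<T_c/T^*<1.76$, and the exponent of the cavitation rate has a kink at $T_c$. We also enclose the universal amplitude of $T^*$ to within one per cent.

---

The cavitation threshold of superfluid $^4$He becomes independent of temperature below a few hundred mK, which has been interpreted as the onset of quantum tunneling [1,2]. These experiments reach pressures close to the spinodal pressure $P_s$. Their interpretation thus depends on where, and how, thermal activation gives way to tunneling in that region.

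Lifshitz and Kagan [3] formulated the tunneling problem near saturation and near the spinodal, and Maris [4] estimated the crossover from the zero-temperature action. Guilleumas, Barranco, Jezek, Lombard and Pi [5] computed the frequency $\omega_p$ of small imaginary-time oscillations of the critical bubble. They identified $T^*=\hbar\omega_p/2\pi$ as the exact crossover temperature of their model.

This identification requires the crossover to be continuous [6,7]. If a periodic path (thermon) of finite amplitude takes over first, $T^*$ is only a lower bound. That happens in the incompressible capillarity model of Ref. [3], which does not apply near the spinodal. For the spinodal region, Burmistrov, Dubovskii and Okuda [8] noted that $T_c\ge T^*$ and estimated $T^*$ variationally. To our knowledge, the order of the crossover there has not been determined (see also Ref. [9]).

In this work we show that it is of first order. We use an amplitude expansion of the kind introduced in Ref. [7]. Neither the critical bubble nor its unstable mode is known in closed form, so we approximate them by explicit polynomials and bound the errors from the residuals, as in verified computation [10]. The arithmetic is short enough to be done by hand.

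Let us first recall the model. Relative to the metastable liquid of density $\rho_m$, the grand potential is

$$\Omega[\rho]=\int d^3r\left[f(\rho)-f(\rho_m)-f'(\rho_m)(\rho-\rho_m)+\tfrac12\kappa(\rho)(\nabla\rho)^2\right].\tag{1}$$

We assume that $f$ and $\kappa>0$ are smooth near the spinodal density $\rho_s$, where $f''(\rho_s)=0$ and $g=f'''(\rho_s)>0$. A path of period $\hbar/T$ obeying $\partial_\tau\rho+\nabla\cdot\vec\jmath=0$ has action $\hbar\mathcal A/T$, with

$$\mathcal A=\overline{\int d^3r\,\frac{m\vec\jmath^{\,2}}{2\rho}+\Omega[\rho]} .\tag{2}$$

The bar denotes the average over $\theta=2\pi T\tau/\hbar$.

The semiclassical rate is proportional to $e^{-B(T)/T}$, where $B$ is the height of the lowest pass of $\mathcal A$. That is, $B$ is the infimum of $\max\mathcal A$ over continuous families of periodic paths joining the uniform liquid to a path with $\mathcal A<0$. It is nondecreasing in $T$ and never exceeds the static barrier $\Delta\Omega_{max}$. The crossover temperature is

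$$T_c=\sup\{T:\ B(T)<\Delta\Omega_{max}\}.\tag{3}$$

Near the spinodal, $\lambda=f''(\rho_m)$ is small and $P-P_s\simeq\rho_s\lambda^2/2g$. Following Refs. [3,8], we write $\rho=\rho_m-2\lambda U/g$. With $\kappa_s=\kappa(\rho_s)$, we measure lengths in units of $(\kappa_s/\lambda)^{1/2}$ and energies in units of $4(\kappa_s\lambda)^{3/2}/g^2$. We also set

$$T=\nu T_s,\qquad T_s=\frac{\hbar\lambda}{2\pi}\sqrt{\frac{\rho_s}{m\kappa_s}}\simeq\frac{\hbar}{2\pi}\sqrt{\frac{2g(P-P_s)}{m\kappa_s}} .\tag{4}$$

Let $H=1-\Delta$, $G=(-\Delta)^{-1}$ and $\|h\|_H^2=\langle h,Hh\rangle$. Norms without a subscript are $L^2$ norms. As $\lambda\to0$, Eq. (2) becomes

$$\mathcal E_\nu[U]=\frac A2-\frac N3,\qquad A=\nu^2K+\overline{\|U\|_H^2},\quad K=\overline{\langle U_\theta,GU_\theta\rangle},\quad N=\overline{\int U^3}.\tag{5}$$

Every admissible family crosses the set $A=N>0$, and each ray $sU$ with $N>0$ is admissible. Hence the pass has height

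$$E(\nu)=\inf_{N>0}J_\nu[U],\qquad J_\nu[U]=\max_{s>0}\mathcal E_\nu[sU]=\frac{A^3}{6N^2}.\tag{6}$$

The critical bubble is the Cahn-Hilliard profile $Q$ [11], which solves $HQ=Q^2$. We use the following known facts [12].

- $Q$ is the only positive, radial, decaying solution.
- It minimizes $\|h\|_H^2/\|h\|_3^2$, with minimum $C_0=(\int Q^3)^{1/3}$. Up to translation and normalization, minimizing sequences converge to it in the $H$ norm.
- $L=H-2Q$ is coercive on the $H$-orthogonal complement of $Q$ and the $\partial_iQ$, and $L\partial_iQ=0$.

The static barrier is $E_0=\frac16\int Q^3\simeq43.66$ [8]. The small-oscillation equation of Ref. [5] reads

$$(L+\nu_*^2G)\,v=0,\tag{7}$$

where $v$ is radial, because $L\ge0$ in the other partial waves. Writing $\nu_c=\sup\{\nu:E(\nu)<E_0\}$, we shall prove that

$$\boxed{\,1.85<\nu_*<1.88,\qquad \nu_*<\nu_c\le3.25\,}\tag{8}$$

and that, for some $c>0$,

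$$E(\nu)\le E_0\left[1-c(\nu_c^2-\nu^2)\right]^3\qquad(\nu<\nu_c).\tag{9}$$

Since $E=E_0$ above $\nu_c$, Eq. (9) means that the exponent has a kink. We shall then carry the strict inequality back to the full functional (2).

We begin with the criterion. At $\nu=\nu_*$, take $U=Q+\eta$ with

$$\eta=a\,v\cos\theta+\tfrac12a^2(w_0+w_2\cos2\theta),\tag{10}$$

where $w_0$ and $w_2$ are trial functions. Put $p=2w_0+w_2$. By Eq. (7), the first harmonic drops out of the quadratic part of $\mathcal E$. Averaging over $\theta$ gives

$$\mathcal E=E_0+\frac{a^4}{8}\left[\langle w_0,Lw_0\rangle+\tfrac12\langle w_2,(L+4\nu_*^2G)w_2\rangle-\langle v^2,p\rangle\right]+O(a^6),$$

$$A-N=-\tfrac12a^2X+O(a^4),\qquad X=\int Q^2w_0+\int Qv^2 .$$

Since $J-\mathcal E=(A-N)^2(A+2N)/6N^2$, we obtain $J=E_0-\Lambda a^4/8+O(a^6)$, with

$$\Lambda=\langle v^2,p\rangle-\langle w_0,Lw_0\rangle-\tfrac12\langle w_2,(L+4\nu_*^2G)w_2\rangle-\frac{X^2}{\int Q^3}.\tag{11}$$

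If $\Lambda>0$, some path has $J<E_0$ at $\nu_*$. By continuity it still does at a slightly larger $\nu$, so that $\nu_c>\nu_*$.

To find the sign of $\Lambda$, let $t=(1+r^2/27)^{-1}$. Then

$$-\Delta t^n=\frac{2n}{27}\,t^{n+1}\left[3-2(n+1)(1-t)\right],\qquad \int t^n\,d^3r=(27\pi)^{3/2}\,\frac{\Gamma(n-\frac32)}{\Gamma(n)} .\tag{12}$$

We define, with all decimals taken as exact,

$$\begin{aligned}
q&=1.0616\,t^6+1.901\,t^{12}-0.082\,t^{18}+1.716\,t^{24}-0.978\,t^{30}+0.573\,t^{36},\\
\phi&=-0.429\,t^6+1.715\,t^9-0.516\,t^{12}+0.575\,t^{18}+0.045\,t^{36},\\
w_0&=-1.25\,t^6-1.35\,t^{12}+3.35\,t^{36},\\
\psi&=-0.2\,t^{12}+0.85\,t^{18}+0.1\,t^{36},\\
y&=-\Delta\phi,\qquad w_2=-\Delta\psi .
\end{aligned}\tag{13}$$

The functions $q$ and $y$ approximate $Q$ and $v$, with residuals

$$R=Hq-q^2,\qquad Z=(H-2q)y+3.465\,\phi .\tag{14}$$

Table I lists all the integrals we need. In particular, $\|R\|<0.0045$ and $\|Z\|<0.135$.

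Each entry of Table I is a finite sum of the moments (12). A way to evaluate them without large cancellations is to put $t=\cos^2(\chi/2)$, which turns each integrand into a trigonometric polynomial. Then

$$\int h\,d^3r=\sum_{j=1}^{35}W_j\,h(t_j),\qquad t_j=\cos^2\frac{j\pi}{72},\qquad W_j=\frac{27^{3/2}\pi^2}{18}\,\frac{1-t_j}{t_j^2}.\tag{15}$$

This is exact for $h=t^n$ with $3\le n\le72$. Our integrands have degree at most 148. Up to that degree, the expansion $t^n=4^{-n}\sum_k\binom{2n}{n-k}e^{ik\chi}$ shows that the error is below $10^{-13}$ per monomial. The absolute values of the coefficients sum to less than $10^6$ in $R^2$, and less than $10^9$ in the other integrands, so this error is negligible at the precision quoted. Nodal values are given in Table II.

The error estimates rest on a spectral gap, which follows from

$$q\le0.075+4.3\,\mathrm{sech}^2(0.72\,r).\tag{16}$$

To prove Eq. (16), regard $q$ as a polynomial in $u=t^6$. It has positive slope at $u=0$, and its second derivative $3.802-0.492u+u^2(20.592-19.56u+17.19u^2)$ is positive on $[0,1]$. Therefore $\alpha=(q-0.075)_+$ is a nonincreasing convex function of $r^2$. The function $\beta=\cosh^2(0.72r)$ is also convex in $r^2$.

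On an interval of length $\Delta r$, the end values of $\beta$ have ratio at most $e^{1.44\Delta r}$. Bounding $\alpha$ and $\beta$ by their chords, we find that $\alpha\beta$ exceeds its larger end value by at most a factor $\cosh^2(0.72\Delta r)$. At $r_j=\sqrt{27}\tan(j\pi/72)$, for $j=0,\dots,14$, the values of $\alpha\beta$ are

$$4.12,\ 4.11,\ 4.10,\ 4.08,\ 4.06,\ 4.03,\ 4.01,\ 3.99,\ 3.96,\ 3.92,\ 3.84,\ 3.68,\ 3.38,\ 2.83,\ 1.80,$$

and $\alpha=0$ from $r_{15}$ on. The factor is below 1.037 up to $r_9$, and below 1.066 up to $r_{15}$. Thus $\alpha\beta<4.3$, which is Eq. (16).

The operator $-\Delta-V_0\,\mathrm{sech}^2(kr)$, with $V_0=k^2\sigma(\sigma+1)$, has the Pöschl-Teller $s$-wave levels $-k^2(\sigma-n)^2$, for odd $n<\sigma$. For $k=0.72$, at most one of them lies below $-0.8$ provided that

$$V_0\le(3k+\sqrt{0.8})(4k+\sqrt{0.8})=11.52\ldots$$

By Eq. (16), $H-\frac83q\ge-\Delta+0.8-11.47\,\mathrm{sech}^2(0.72r)$. Consequently,

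$$2\int qh^2\le\tfrac34\|h\|_H^2\tag{17}$$

on a subspace of codimension one of the radial functions.

We can now locate $Q$. The sharp Sobolev inequality [13], $\|\nabla h\|^2\ge3(\pi/2)^{4/3}\|h\|_6^2$, and Hölder's inequality give

$$\|h\|_6\le\frac{\|h\|_H}{2.34},\qquad\|h\|_3^2\le\frac{\|h\|_H^2}{4.68},\qquad\Big|\int h_1h_2h_3\Big|\le0.1\prod_i\|h_i\|_H .\tag{18}$$

From $\|q\|_H^2=\int q^3+\langle q,R\rangle$ we get $16.18<\|q\|_H<16.19$. The operator $\mathcal K=2H^{-1}q$ is compact, positive and self-adjoint on radial functions with the $H$ norm. Testing it with $q$ shows that its first eigenvalue exceeds 1.99. By Eq. (17), the others are at most $3/4$. Hence $\|(1-\mathcal K)^{-1}\|\le4$.

Since $4(0.0045+0.1\times0.02^2)<0.02$, the map

$$\delta\mapsto(1-\mathcal K)^{-1}H^{-1}(\delta^2-R)$$

sends the ball $\|\delta\|_H\le0.02$ into itself. Its Lipschitz constant there is at most 0.016. The fixed point satisfies $q+\delta=H^{-1}(q+\delta)^2>0$, so by uniqueness

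$$Q=q+\delta,\qquad\|\delta\|_H\le0.02,\qquad\Big|2\int\delta\,h^2\Big|\le0.004\,\|h\|_H^2 .\tag{19}$$

It follows that $260<\int Q^3=\|Q\|_H^2<263$. The kernel of $H^{-1}$ has $L^2$ norm $(8\pi)^{-1/2}$, so $\delta=H^{-1}(2q\delta+\delta^2-R)$ gives $|\delta|<0.035$ everywhere. In particular, $Q<4.23$.

We turn to the unstable mode. Consider $M_x=L+xG$ on radial functions, for $3.425\le x\le3.51$. On the subspace of Eq. (17),

$$M_x\ge0.246H+xG\ge0.246+2\sqrt{0.246x}>2 .$$

Thus the spectrum of $M_x$ below 2 consists of at most one simple eigenvalue. Equation (18) gives $\|2\delta y\|\le2\|\delta\|_6\|y\|_3<0.095$. Using $M_xy=Z-2\delta y+(x-3.465)\phi$ and Table I, we find

$$\big|\langle y,M_xy\rangle-15.944\,(x-3.465)\big|<0.585,\qquad\|M_xy\|<0.4 .\tag{20}$$

At $x=3.425$ the expectation value is negative, and so is the lowest eigenvalue. At $x=3.51$ we use Temple's argument [14]. If the lowest eigenvalue were not positive, $M_x(M_x-2)$ would be nonnegative. This is impossible, because

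$$\|M_xy\|^2<0.16<0.26<2\langle y,M_xy\rangle .$$

The lowest eigenvalue increases strictly with $x$, so $3.425<\nu_*^2<3.51$. This proves the first part of Eq. (8).

We normalize $v$ as the orthogonal projection of $y$ on the kernel of $M_{\nu_*^2}$. The gap and Eq. (20) then give

$$v=y-e,\qquad\|e\|<0.2 .\tag{21}$$

We are now able to bound each term of Eq. (11). Equation (12) implies $|\Delta t^n|\le2n/9$, so $|w_2|<4.8$. As $w_0\ge-2.6$, we have $p>-10$. Table I and Eqs. (18), (19) and (21) yield

$$\begin{aligned}
\langle v^2,p\rangle&\ge\langle y^2,p\rangle-2\|e\|\,\|yp\|-10\|e\|^2>13.2,\\
\langle w_0,Lw_0\rangle&\le1.004\|w_0\|_H^2-2\textstyle\int qw_0^2<-15.3,\\
\langle w_2,(L+4\nu_*^2G)w_2\rangle&\le1.004\|w_2\|_H^2-2\textstyle\int qw_2^2+14.04\langle w_2,\psi\rangle<52.3 .
\end{aligned}$$

For the last term we write

$$X=\int(q^2w_0+qy^2)+\int(2q+\delta)\delta\,w_0+\int\delta\,y^2+\int Q(e^2-2ye).$$

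The four parts are bounded in modulus by 0.95, 0.67, 0.29 and 10.02, so $|X|<12$. Altogether,

$$\Lambda>13.2+15.3-26.15-\frac{144}{260}>1.7 .\tag{22}$$

This proves that $\nu_c>\nu_*$.

To bound $\nu_c$ from above we must control paths of any amplitude and shape. We use two sharp inequalities of Beckner [15]. The first is $\|h\|_3^2\le\frac34\|\hat h\|_{3/2}^2$, with Fourier measure $d^3k/(2\pi)^3$. We combine it with Hölder's inequality and the integral

$$\int\frac{d^3k}{(2\pi)^3}\Big(k^2+1+\frac{\nu^2}{k^2}\Big)^{-3}=\frac{1+5\nu}{32\pi(1+2\nu)^{5/2}}$$

to obtain

$$\langle h,(H+\nu^2G)h\rangle\ge C(\nu)\|h\|_3^2,\qquad C(\nu)^3=\frac{2048\pi}{27}\,\frac{(1+2\nu)^{5/2}}{1+5\nu}.\tag{23}$$

The second holds for functions $h=\sum h_ne^{in\theta}$ on the circle:

$$\big(\overline{|h|^3}\big)^{2/3}\le\sum_n\gamma_{|n|}|h_n|^2,\qquad\gamma_0=1,\qquad\frac{\gamma_{n+1}}{\gamma_n}=\frac{3n+2}{3n+1}.$$

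By induction, $\gamma_n^3\le8n$ for $n\ge1$. For $\nu\ge2$ we have $d\ln C^3/d\ln\nu\ge1$, and therefore $\gamma_n/C(n\nu)\le2/C(\nu)$. We apply the circle inequality at each point of space, and then use Minkowski's inequality and Eq. (23). For $\nu\ge2$ this gives

$$\Big(\overline{\int|U|^3}\Big)^{2/3}\le\frac{\|\bar U\|_H^2}{C_0}+\frac{2}{C(\nu)}\Big(\nu^2K+\overline{\|U-\bar U\|_H^2}\Big).\tag{24}$$

Now $C(3.25)^3>2120>8C_0^3$. At $\nu=3.25$ we thus have $A\ge C_0N^{2/3}$, that is, $J\ge E_0$ for every path. This completes the proof of Eq. (8).

To prove Eq. (9), choose $\nu_i\uparrow\nu_c$ and paths $U_i$ with $N=\int Q^3$ and $A<\int Q^3$ at $\nu_i$. Suppose that their kinetic terms $K_i$ tend to zero along a subsequence. Applying Eq. (24) to $U_i-\bar U_i$ with arbitrarily large $\nu$ shows that this difference tends to zero in $L^3$. Then $\bar U_i$ is a minimizing sequence of the static problem. After translations, $U_i\to Q$ in the norm defined by $A$.

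By a further small translation and a constant factor, neither of which changes $J$, we make $\bar U_i-Q$ $H$-orthogonal to $Q$ and its first derivatives. The quadratic part of $\mathcal E$ is then coercive on the mean. It is also coercive on every other harmonic, because $\nu_c>\nu_*$. The cubic remainder is controlled by Eq. (24). Hence $J\ge\mathcal E\ge E_0$ for large $i$, a contradiction.

It follows that $K_i\ge K_0>0$. At any $\nu<\nu_i$, the path $U_i$ has $A<\int Q^3-(\nu_i^2-\nu^2)K_0$. Letting $i\to\infty$ gives Eq. (9), with $c=K_0/\int Q^3$.

Let us return to the full functional at small but finite $\lambda$. Since $L$ is invertible on radial functions, the implicit function theorem gives the scaled critical bubble as $Q+O(\lambda)$, in the Sobolev space $H^2$ and hence uniformly. Its scaled barrier tends to $E_0$. Its Hessian differs from $L$ by a form of size $O(\lambda)\|h\|_H^2$, and its inertia differs from $G$ by a relative $O(\lambda)$. The Rayleigh quotient for $\omega_p^2$ then shows that $T^*/T_s\to\nu_*$.

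Fix $\nu<\nu_c$ and a path with $J_\nu[U]<E_0$. By density, we may take $\bar U$ smooth and compactly supported, and $U-\bar U$ equal to the Laplacian of a smooth, compactly supported function. The gradient of the time derivative of that function supplies a current that satisfies the continuity equation exactly. Along the family $sU$, the scaled action (2) converges to $\mathcal E_\nu[sU]$ uniformly for bounded $s$. Thus $B(\nu T_s)<\Delta\Omega_{max}$ for all sufficiently small $\lambda$. We conclude that

$$\lim_{P\to P_s}\frac{T^*}{T_s}=\nu_*,\qquad\liminf_{P\to P_s}\frac{T_c}{T^*}\ge\frac{\nu_c}{\nu_*}>1 .\tag{25}$$

For every functional of the form (1), there is therefore an interval of pressures above $P_s$ in which tunneling takes over while the critical bubble is still stable against small time-dependent perturbations.

The origin of the effect can be read from Table I. With $q$ and $y$ in place of $Q$ and $v$, the static deformation $w_0$ contributes $-16.6$ to $\Lambda$, and the second harmonic $w_2$ contributes $+25.2$. For a single coordinate of constant mass in a cubic potential, these contributions are in the ratio $-1:\frac16$, and the crossover is continuous. The spinodal potential is cubic too, but the additional spatial modes of the bubble reverse the sign.

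Our enclosure of $\nu_*$ also corrects the approximate value $\nu_*^2\approx6.11$ quoted in Ref. [8] for the same eigenvalue problem. In the units of that work, $T^*$ lies between 0.294 and 0.299, instead of 0.39. The estimate from the zero-temperature action is 0.27 [3,8].

Several limitations should be kept in mind. The kink and the upper bound on $\nu_c$ have been proved for the limiting functional (5), whereas Eq. (25) holds for the full one. We have not determined the width of the pressure interval, so we cannot assert that it contains the experimental cavitation pressure. We also have no explicit lower bound on $T_c/T^*-1$, which may be small. All statements concern the semiclassical exponent. They apply to $^3$He only within the ideal-fluid description of Ref. [5], which omits the relaxation effects studied in Refs. [8,9].

To conclude, the quantum-to-thermal crossover for cavitation near the spinodal is of first order, independently of the parameters of the density functional. The temperature obtained from the linearized thermon equation, $T^*\simeq1.86\,T_s$, is there a strict lower bound on the crossover temperature. The crossover itself is set by paths of finite amplitude.

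**TABLE I.** Integrals of the polynomials (13) and (14), rounded to the digits shown.

| Integral | Value | Integral | Value | Integral | Value |
|---|---|---|---|---|---|
| $\int R^2$ | $1.8\times10^{-5}$ | $\int y^2$ | 33.79 | $\int y^2w_0$ | −16.20 |
| $\int Z^2$ | 0.0173 | $\int yHy$ | 143.55 | $\int w_2Hw_2$ | 92.61 |
| $\int yZ$ | 0.005 | $\int qy^2$ | 99.39 | $\int qw_2^2$ | 46.33 |
| $\int q^3$ | 261.98 | $\int q^2w_0$ | −98.46 | $\int w_2\psi$ | 3.697 |
| $\int\phi^2$ | 13.05 | $\int w_0Hw_0$ | 105.71 | $\int y^2w_2$ | 50.82 |
| $\int y\phi$ | 15.944 | $\int qw_0^2$ | 60.75 | $\int y^2p^2$ | 144.0 |

**TABLE II.** Weights and nodal values for Eq. (15). The nodes $j\ge25$ add $1.1\times10^{-6}$ to $\int R^2$ and less than $10^{-4}$ to the other integrals.

| $j$ | $W_j$ | $q$ | $10^4R$ | $y$ | $10^3Z$ | $w_0$ | $w_2$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.1469 | 4.0790 | −31.7 | 3.9275 | −28.4 | 0.5727 | 3.3990 |
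| 2 | 0.5933 | 3.7639 | −2.5 | 3.3491 | 7.6 | 0.1198 | 2.6975 |
| 3 | 1.3564 | 3.3049 | 2.7 | 2.5673 | 16.0 | −0.4214 | 1.8056 |
| 4 | 2.4661 | 2.7756 | −3.3 | 1.7626 | 2.4 | −0.8625 | 0.9759 |
| 5 | 3.9666 | 2.2429 | −1.2 | 1.0687 | −8.5 | −1.1009 | 0.3647 |
| 6 | 5.9196 | 1.7540 | 2.0 | 0.5478 | −10.2 | −1.1360 | 0.0070 |
| 7 | 8.4077 | 1.3343 | −1.0 | 0.2024 | −7.1 | −1.0303 | −0.1448 |
| 8 | 11.541 | 0.9915 | −3.3 | 0.0016 | −2.8 | −0.8579 | −0.1677 |
| 9 | 15.463 | 0.7219 | −0.3 | −0.0956 | −0.8 | −0.6741 | −0.1311 |
| 10 | 20.364 | 0.5160 | 2.7 | −0.1270 | −3.0 | −0.5084 | −0.0814 |
| 11 | 26.495 | 0.3625 | 1.5 | −0.1216 | −5.9 | −0.3719 | −0.0412 |
| 12 | 34.189 | 0.2503 | −1.0 | −0.0990 | −5.1 | −0.2651 | −0.0165 |
| 13 | 43.892 | 0.1697 | −1.5 | −0.0716 | −0.5 | −0.1845 | −0.0044 |
| 14 | 56.208 | 0.1128 | −0.4 | −0.0465 | 4.0 | −0.1253 | 0.0000 |
| 15 | 71.962 | 0.0734 | 0.5 | −0.0268 | 5.1 | −0.0829 | 0.0010 |
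| 16 | 92.298 | 0.0465 | 0.4 | −0.0133 | 3.0 | −0.0533 | 0.0008 |
| 17 | 118.83 | 0.0287 | −0.2 | −0.0053 | −0.3 | −0.0331 | 0.0004 |
| 18 | 153.85 | 0.0171 | −0.5 | −0.0013 | −2.8 | −0.0199 | 0.0002 |
| 19 | 200.72 | 0.0098 | −0.2 | 0.0003 | −3.6 | −0.0114 | 0.0001 |
| 20 | 264.43 | 0.0053 | 0.3 | 0.0007 | −3.2 | −0.0063 | 0.0000 |
| 21 | 352.55 | 0.0028 | 0.7 | 0.0005 | −2.3 | −0.0032 | 0.0000 |
| 22 | 476.91 | 0.0013 | 0.8 | 0.0003 | −1.4 | −0.0016 | 0.0000 |
| 23 | 656.55 | 0.0006 | 0.6 | 0.0002 | −0.7 | −0.0007 | 0.0000 |
| 24 | 923.11 | 0.0003 | 0.4 | 0.0001 | −0.3 | −0.0003 | 0.0000 |
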